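\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Shi}{{\sf Shi}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}

\title{Minimal alcoves of Shi arrangements\\ as complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $m$-Shi arrangement of a root system of rank $n$ has $(mh+1)^n$ regions, of which $\prod_i\frac{mh+e_i+1}{e_i+1}$ are dominant. It is shown, for all types at once, that both numbers are B\'ezout numbers of the regions themselves. The centres of the minimal alcoves are the solutions of $n$ polynomial equations of degree $mh+1$, and the orbits of the dominant ones are the solutions of $n$ invariant equations of degrees $mh+e_i+1$. The same holds for every rational parameter, for all ideal-Shi arrangements, and for alcoves with prescribed floors. As a consequence, polynomial interpolation defines a statistic on dominant regions whose generating function is the $q$-Fuss--Catalan number. The Jacobian of the equations is computed by a product formula, and its sign at a region is the parity of the number of separating Shi hyperplanes.
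\end{abstract}

\section{Introduction}

Generalized Catalan numbers are given by products, although the objects they count seldom show any product structure. If $\Phi$ is an irreducible crystallographic root system with rank $n$, Weyl group $W$, Coxeter number $h$ and exponents $e_1,\dots,e_n$, then the arrangement $\Shi^m(\Phi)$ has $(mh+1)^n$ regions, and
\begin{equation}\label{eq:cat}
{\sf N}^m(\Phi)=\prod_{i=1}^n\frac{mh+e_i+1}{e_i+1}
\end{equation}
of them are dominant \cite{Shi,Ath,Yos}. Every region is represented by its minimal alcove. Using these alcoves, Kallipoliti and Tzanaki \cite{KT} gave a bijection for the identity
\begin{equation}\label{eq:AC}
{\sf N}^m(C_n)=(mn+1)\,{\sf N}^m(A_{n-1}),
\end{equation}
with a view to understanding the geometry of the two arrangements. Their bijection accounts for one factor of \eqref{eq:cat} in one type. Here we look for a geometric property of the minimal alcoves which accounts for all the factors in all types.

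A small example shows what to expect. Let $\Phi=A_2$ and $m=1$, and use the coordinates $a=3\ip{v}{\alpha_1}$, $b=3\ip{v}{\alpha_2}$. The five dominant minimal alcoves have centres
\[
(1,1),\quad(2,2),\quad(4,1),\quad(1,4),\quad(4,4).
\]
In terms of the basic invariants $P=a^2+ab+b^2$ and $Q=(a-b)(2a+b)(a+2b)$, the orbits of these points are exactly the solutions of
\begin{equation}\label{eq:A2}
Q\,(P-21)=0,\qquad Q^2+6\,(P-3)(P-12)(P-48)=0 .
\end{equation}
The equations have degrees $5$ and $6$, the invariants have degrees $2$ and $3$, and ${\sf N}^1(A_2)=\frac{5\cdot6}{2\cdot3}$.

We prove that this always happens. We work with any positive integer $p$ coprime to $h$ and with the \emph{$p$-stable} alcoves of \cite{Som,GMV,Thi}. For $p=mh+1$ these are the minimal alcoves of $\Shi^m(\Phi)$. The results are as follows.
\begin{enumerate}
\item[(${\sf CI}_1$)] The centres of the $p$-stable alcoves form a complete intersection of degrees $p,\dots,p$. The orbits of the dominant ones are cut out by $n$ invariants of degrees $p+e_1,\dots,p+e_n$ (Theorem~\ref{thm:main}).
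\item[(${\sf CI}_2$)] For every ideal $I$ of the root poset, with exponents $m_i(I)$, relaxing or tightening the stability condition along $I$ gives complete intersections of degrees $p\pm m_i(I)$. This covers the minimal alcoves of all ideal-Shi arrangements, and in particular of the $m$-Catalan arrangement. Prescribing floors gives complete intersections whose degrees are the factors of the Kreweras numbers (Theorem~\ref{thm:ideal}).
\end{enumerate}
It follows that interpolation by invariant polynomials yields a statistic on dominant regions, defined in the same way in all types, whose generating function is the $q$-analogue of \eqref{eq:cat} (Corollary~\ref{cor:stat}). We also compute the Jacobian of the equations at every alcove (Theorem~\ref{thm:jac}), and deduce a Cayley--Bacharach theorem for an arbitrary finite set of affine root hyperplanes (Corollary~\ref{cor:CB}).

The closest earlier work is the following. Haiman \cite{Hai} proposed two models for parking functions: a finite torus, and the quotient of the polynomial ring by an equivariant system of parameters. The second was constructed with rational Cherednik algebras \cite{Gor,BEG,Rou,GG}, and this is our main input (Theorem~\ref{thm:dunkl}). It is known that stable alcoves index a weight basis of a module over the double affine Hecke algebra, and that this module degenerates to the rational one \cite{Che,VV,OY1}. Section~\ref{sec:switch} is an elementary form of that degeneration, and the product in Theorem~\ref{thm:jac} is a rational version of the Macdonald--Cherednik measure. What we add is the conclusion about the alcoves as a set of points, together with its extension in (${\sf CI}_2$). In type $A$, closely related equations occur in the equivariant cohomology of compactified Jacobians \cite{OY2}. For $p=1$, the graded rings of Theorem~\ref{thm:ideal}(i) are the cohomology rings of regular nilpotent Hessenberg varieties, as presented in \cite{AHMMS}, and our use of colon ideals follows that paper.

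Two limitations should be stated. The statistic of Corollary~\ref{cor:stat} depends on an ordering of the regions, and we have no closed formula for its value at a given region. Moreover, our results do not give a bijection between dominant regions and clusters.

The rest of this section collects notation and known facts. Section~\ref{sec:main} proves (${\sf CI}_1$) and its consequences, and Section~\ref{sec:ideal} proves (${\sf CI}_2$). In Appendix~\ref{app:AC} we write down the equations in types $A$ and $C$ and return to \eqref{eq:AC}.

\subsection{Preliminaries}

\paragraph{Root systems.}
The root system $\Phi$ spans a Euclidean space $V$. We write $\Phi^+$ and $\Pi$ for the positive and simple roots, $\theta$ for the highest root and $Q^\vee$ for the coroot lattice. The vector $\rho$ is defined by $\ip{\rho}{\alpha}=\hgt(\alpha)$. Recall that $\hgt(\theta)=h-1$, $|\Phi|=nh$ and $|W|=\prod_i(e_i+1)$. An \emph{ideal} is a subset $I\subseteq\Phi^+$ which is closed downwards in the root poset. We denote by $S$ the ring of polynomial functions on $V_{\mathbb C}$, and by $P_1,\dots,P_n$ basic invariants of degrees $e_i+1$. The inner product is extended bilinearly to $V_{\mathbb C}$.

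\paragraph{Free arrangements.}
For a linear arrangement $\cH$, let $D(\cH)$ be the module of polynomial vector fields tangent to all its hyperplanes. The arrangement is \emph{free} with exponents $b_i$ if $D(\cH)$ has a homogeneous basis of degrees $b_i$. In that case the determinant of the basis is a nonzero constant times the product of the linear forms defining $\cH$, and $\chi(\cH,t)=\prod_i(t-b_i)$; see \cite{OT}. We need three instances.
\begin{enumerate}[(a)]
\item The gradients $\nabla P_i$ form a basis for the reflection arrangement. They also generate the $W$-equivariant vector fields over $S^W$ \cite{OT}.
\item For an ideal $I$, the arrangement $\cH_I=\{\alpha^\perp:\alpha\in I\}$ is free. Its exponents $m_1(I),\dots,m_n(I)$ form the partition dual to the height distribution of $I$, padded with zeros \cite{ST,ABCHT}. In particular $m_i(\Phi^+)=e_i$.
\item For $J\subseteq\Pi$, the restriction $\cH^J$ of the reflection arrangement to the flat $J^\perp$ is free \cite{OT2}. We denote its exponents by $b_1(J),\dots,b_{n-|J|}(J)$.
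\end{enumerate}

\paragraph{Complete intersections.}
For a finite set $Y\subset V$, let $\ini(Y)$ be the ideal of $S$ spanned by the top-degree components of the polynomials vanishing on $Y$. The polynomials of degree at most $d$ restrict to a space of functions on $Y$ of dimension $\sum_{j\le d}\dim(S/\ini(Y))_j$. In particular, $\ini(Y)$ has codimension $|Y|$.

\begin{definition}
The set $Y$ is a \emph{complete intersection of degrees $d_1,\dots,d_n\geq1$} if $\ini(Y)$ is generated by $n$ forms of these degrees.
\end{definition}

In this case, polynomials $F_1,\dots,F_n$ which vanish on $Y$ and have these forms as top components generate the ideal of $Y$. Hence $Y$ is the set of all complex solutions of $F_1=\dots=F_n=0$, every solution is simple, and there is none at infinity. The Hilbert series of $S/\ini(Y)$ is $\prod_i[d_i]_q$, where $[d]_q=1+q+\dots+q^{d-1}$. Since translations do not change $\ini(Y)$, the definition also applies inside an affine subspace.

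\section{Dominant regions and ${\sf CI}_1$}\label{sec:main}

Throughout, $p$ is a positive integer coprime to $h$, and $\nu=p/h$.

\subsection{Shi arrangement and stable alcoves}

An \emph{affine root} is a function $a(v)=\ip v\alpha+k$ with $\alpha\in\Phi$ and $k\in\ZZ$. We abbreviate it to $\alpha+k$. The zero sets of the affine roots are the hyperplanes $H_{\alpha,k}=\{v:\ip v\alpha=k\}$. They cut $V$ into alcoves, on which $W_a=W\ltimes Q^\vee$ acts simply transitively. An affine root is \emph{positive} if it is positive on the fundamental alcove $\cA_0$. The \emph{simple} affine roots are $1-\theta$ and the elements of $\Pi$. The arrangement $\Shi^m(\Phi)$ consists of the $mnh$ hyperplanes $H_{\alpha,k}$ with $\alpha\in\Phi^+$ and $-m<k\le m$.

The \emph{centre} of $\cA_0$ is $y_0=\rho/h$, and the centre of $w\cA_0$ is $wy_0$. The affine roots with value $1/h$ at $y_0$ are exactly the simple ones. A \emph{floor} of an alcove is a wall which separates it from $\cA_0$. Thus
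\begin{equation}\label{eq:floor}
\text{the floors of the alcove with centre $y$ are given by the positive $b$ with } b(y)=-1/h .
\end{equation}

\begin{definition}
A centre $y$, or its alcove, is \emph{$p$-stable} if every affine root $a$ with $a(y)=\nu$ is positive. We write $Y_p$ for the set of $p$-stable centres, and $\widehat Y_p$ for the set of centres $y$ such that every affine root $a$ with $a(y)=\nu$ satisfies $a(0)\ge0$.
\end{definition}

Put $B(y)=\{\alpha\in\Phi:\ip y\alpha=\nu\}$, so that $Y_p=\{y\in\widehat Y_p:B(y)\subseteq\Phi^+\}$. The group $W$ acts freely on $\widehat Y_p$, and the dominant point of each orbit lies in $Y_p$. So $\widehat Y_p$ is the union of the orbits of the dominant $p$-stable centres. For an ideal $I$ and for $J\subseteq\Pi$ we set
\begin{align*}
Y_p^{+I}&=\{y\in\widehat Y_p: B(y)\subseteq\Phi^+\cup(-I)\},\\
Y_p^{-I}&=\{y\in Y_p: B(y)\cap I=\emptyset\},\\
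Y_p(J)&=\{y\in Y_p: B(y)=J\}.
\end{align*}
For $p=mh+1$ with $m\geq1$, the set $B(y)$ of a point $y\in Y_p$ records the floors of the form $H_{\alpha,m}$.

\subsection{Viewpoint I (the finite torus)}

We first count these sets, by the method of \cite{Hai,Som,Thi}. For $x\in Q^\vee/pQ^\vee$, let $\Phi_x=\{\alpha\in\Phi:\ip x\alpha\equiv0\bmod p\}$. For every $\Sigma\subseteq\Phi$ we have
\begin{equation}\label{eq:tors}
\#\{x\in Q^\vee/pQ^\vee:\Sigma\subseteq\Phi_x\}=p^{\,n-\rk\Sigma}.
\end{equation}
Indeed, a prime occurring in the torsion of the weight lattice modulo $\ZZ\Sigma$ divides the index of connection or a coefficient of $\theta$, and all such primes divide $h$ \cite{SS,Som}. Applying \eqref{eq:tors} to $\Sigma$ and to $\Phi\cap\mathbb R\Sigma$, we see that $\Phi_x$ contains every root in its span.

\begin{lemma}\label{lem:torus}
There is a bijection $y\mapsto(x(y),B(y))$ from $\widehat Y_p$ to the set of pairs $(x,B)$, where $x\in Q^\vee/pQ^\vee$ and $B$ is a simple system of $\Phi_x$. It satisfies $h\ip y\alpha\equiv-h\ip{x(y)}\alpha\bmod p$ for all $\alpha\in\Phi$.
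\end{lemma}

\begin{proof}
At the point $\nu\rho$, every affine root takes a nonzero value in $\frac1h\ZZ$. This property is invariant under $W_a$. Since $\hgt(\theta)=h-1$, the only point of $\overline{\cA_0}$ which has it is $y_0$. So $\nu\rho$ is a centre, and every centre can be written uniquely as
\[
y=u(\nu\rho-\lambda),\qquad u\in W,\ \lambda\in Q^\vee .
\]
We define $x(y)$ to be the class of $u\lambda$. The congruence follows at once.

If $\alpha+k$ has value $\nu$ at $\nu\rho$, then $\hgt(\alpha)\equiv1\bmod h$. Hence the affine roots with this value are $p-\theta$ and the elements of $\Pi$, which define the walls of $p\cA_0$. If $b$ is one of them, then the corresponding affine root with value $\nu$ at $y$ is $v\mapsto b(u^{-1}v+\lambda)$, and its value at $0$ is $b(\lambda)$. So $y\in\widehat Y_p$ if and only if $\lambda\in p\overline{\cA_0}$. In that case $B(y)$ consists of the inward normals to those walls of $u(p\cA_0)$ which contain $u\lambda$.

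The simplices $u(p\cA_0)$, $u\in W$, represent the regions of the arrangement $\{H_{\alpha,pk}\}$ modulo $pQ^\vee$, each exactly once. Therefore $\widehat Y_p$ is in bijection with the pairs formed by a point of $Q^\vee$ and a region whose closure contains it, taken modulo $pQ^\vee$. The regions around a representative of $x$ correspond to the chambers of $\Phi_x$, and hence to its simple systems.
\end{proof}

\begin{proposition}\label{prop:count}
For every ideal $I$ and every $J\subseteq\Pi$,
\[
|Y_p^{\pm I}|=\prod_{i=1}^n\bigl(p\pm m_i(I)\bigr),\qquad |Y_p(J)|=\prod_{i=1}^{n-|J|}\bigl(p-b_i(J)\bigr).
\]
In particular, $|Y_p|=p^n$ and $|\widehat Y_p|=\prod_i(p+e_i)$.
\end{proposition}

\begin{proof}
Each $\Phi_x$ has exactly one simple system $B$ contained in $\Phi^+$. So $y\mapsto x(y)$ is a bijection from $Y_p$ to $Q^\vee/pQ^\vee$. Every positive root of $\Phi_x$ lies weakly above an element of $B$, so $B\cap I=\emptyset$ if and only if $\Phi_x\cap I=\emptyset$. By \eqref{eq:tors}, inclusion--exclusion and Whitney's formula,
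\[
|Y_p^{-I}|=\sum_{\Sigma\subseteq I}(-1)^{|\Sigma|}p^{\,n-\rk\Sigma}=\chi(\cH_I,p).
\]
Likewise, $B=J$ if and only if $\Phi_x=\Phi\cap\mathbb RJ$, and M\"obius inversion of \eqref{eq:tors} gives $|Y_p(J)|=\chi(\cH^J,p)$.

For $Y_p^{+I}$ we use the following result \cite[Section 6]{ST}, see also \cite{AHMMS}. If $K$ is an ideal of a root system $\Psi$, then the number of simple systems contained in $\Psi^+\cup(-K)$ equals the number of regions of $\cH_K$. We apply it to $\Psi=\Phi_x$ and $K=I\cap\Phi_x$. By Lemma~\ref{lem:torus} and Zaslavsky's theorem,
\[
|Y_p^{+I}|=\sum_x\ \sum_{\Sigma\subseteq I\cap\Phi_x}(-1)^{|\Sigma|-\rk\Sigma}
=\sum_{\Sigma\subseteq I}(-1)^{|\Sigma|-\rk\Sigma}p^{\,n-\rk\Sigma}=(-1)^n\chi(\cH_I,-p).
\]
The formulas now follow from facts (b) and (c) of the preliminaries.
\end{proof}

For $m\geq1$, the \emph{ideal-Shi arrangements} are
\[
\Shi^m_{+I}=\Shi^m(\Phi)\cup\{H_{\alpha,-m}:\alpha\in I\},\qquad
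\Shi^m_{-I}=\Shi^m(\Phi)\setminus\{H_{\alpha,m}:\alpha\in I\}.
\]
They have $\prod_i(mh+1\pm m_i(I))$ regions \cite{AT}, and $\Shi^m_{+\Phi^+}$ is the $m$-Catalan arrangement. An alcove of a region is \emph{minimal} if, among the alcoves of that region, it is separated from $\cA_0$ by the fewest hyperplanes $H_{\alpha,k}$.

\begin{corollary}\label{cor:min}
Every region of $\Shi^m_{\pm I}$ has a unique minimal alcove, and the centres of these alcoves form the set $Y_{mh+1}^{\pm I}$.
\end{corollary}

\begin{proof}
Here $\nu=m+1/h$, so $a(y)=\nu$ if and only if $b=m-a$ satisfies $b(y)=-1/h$. If $b$ is negative, then $a$ is positive and $a\notin\Phi$. Suppose that $b$ is positive. Then $a$ is positive exactly when $b$ defines a hyperplane of $\Shi^m(\Phi)$. Moreover, for $\alpha\in\Phi^+$, we have $a=\pm\alpha$ exactly when $b$ defines $H_{\alpha,\pm m}$. By \eqref{eq:floor}, the set $Y^{\pm I}_{mh+1}$ therefore consists of the centres of the alcoves all of whose floors lie in $\Shi^m_{\pm I}$.

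Every minimal alcove has this property, since otherwise we could cross a floor without leaving the region. Every region has a minimal alcove, and by Proposition~\ref{prop:count} there are as many regions as points of $Y^{\pm I}_{mh+1}$. Both claims follow.
\end{proof}

\subsection{Viewpoint II (difference operators)}

The group $W_a$ acts on $S$ by $(wf)(v)=f(w^{-1}v)$. For an affine root $a$ with reflection $s_a$, we define operators on $S$ by
\[
\partial_af=\frac{f-s_af}{a},\qquad T_a=s_a+\nu\,\partial_a=(1-\nu\,\partial_a)\,s_a .
\]

\begin{lemma}\label{lem:T}
Let $a$ be a simple affine root.
\begin{enumerate}[\rm(i)]
\item If $y\in Y_p$ and $a(y)\neq\nu$, then $s_ay\in Y_p$.
\item If $f$ vanishes on $Y_p$, then so does $T_af$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $b(s_ay)=\nu$. Then $s_ab$ has value $\nu$ at $y$, so it is positive and different from $a$. Since $s_a$ permutes the positive affine roots other than $a$, the root $b$ is positive.

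(ii) For every centre $y$,
\begin{equation}\label{eq:Teval}
(T_af)(y)=\Bigl(1-\frac{\nu}{a(y)}\Bigr)f(s_ay)+\frac{\nu}{a(y)}\,f(y).
\end{equation}
If $y\in Y_p$, then by (i) either the first coefficient is zero or $s_ay\in Y_p$.
\end{proof}

\subsection{Switching from difference operators to Dunkl operators}\label{sec:switch}

For $\lambda\in V$, let $d_\lambda$ be the derivative in the direction $\lambda$. The \emph{Dunkl operator} with parameter $\nu$ is
\[
D_\lambda=d_\lambda-\nu\sum_{\alpha\in\Phi^+}\ip\lambda\alpha\,\partial_\alpha .
\]
We call an ideal of $S$ a \emph{Dunkl ideal} if it is stable under $W$ and under all $D_\lambda$. These ideals are the submodules of the polynomial representation of the rational Cherednik algebra. The following theorem is due to Gordon \cite{Gor} for $p=h+1$ and to Berest, Etingof and Ginzburg \cite{BEG} for $p=mh+1$. For all $p$ coprime to $h$, see \cite{Rou,GG}.

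\begin{theorem}\label{thm:dunkl}
There is a unique maximal proper Dunkl ideal. It has codimension $p^n$, and it is generated by the coordinates of a $W$-equivariant polynomial map $\Theta:V_{\mathbb C}\to V_{\mathbb C}$ which is homogeneous of degree $p$ and vanishes only at the origin.
\end{theorem}

We denote this ideal by $(\Theta)$.

\begin{proposition}\label{prop:dunkl}
The ideal $\ini(Y_p)$ is a Dunkl ideal.
\end{proposition}

\begin{proof}
Let $f$ vanish on $Y_p$, and let $\bar f$ be its top component, of degree $d$. If the affine root $a$ has linear part $\alpha$, then $\partial_af$ has degree at most $d-1$, and its component of degree $d-1$ is $\partial_\alpha\bar f$. Hence the top component of $T_af$ is $s_\alpha\bar f$. By Lemma~\ref{lem:T}, the ideal $\ini(Y_p)$ is stable under $W$.

Now let $\lambda\in Q^\vee$ be dominant, and let $t_\lambda=s_{a_1}\cdots s_{a_\ell}$ be a reduced expression for the translation by $\lambda$. Since $w\partial_aw^{-1}=\partial_{wa}$, we have
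\[
T:=T_{a_1}\cdots T_{a_\ell}=(1-\nu\partial_{b_1})\cdots(1-\nu\partial_{b_\ell})\,t_\lambda ,\qquad b_j=s_{a_1}\cdots s_{a_{j-1}}a_j .
\]
The $b_j$ are the positive affine roots which are negative on $\cA_0+\lambda$. These are the roots $k-\alpha$ with $\alpha\in\Phi^+$ and $1\le k\le\ip\lambda\alpha$. As $(t_\lambda f)(v)=f(v-\lambda)$ and $\partial_{-\alpha}=-\partial_\alpha$, the polynomial $Tf-f$ has degree at most $d-1$, and its component of that degree is
\[
-d_\lambda\bar f+\nu\sum_{\alpha\in\Phi^+}\ip\lambda\alpha\,\partial_\alpha\bar f=-D_\lambda\bar f .
\]
By Lemma~\ref{lem:T}, $Tf-f$ vanishes on $Y_p$. Hence $D_\lambda\bar f\in\ini(Y_p)$. The dominant elements of $Q^\vee$ span $V$, so the proof is complete.
\end{proof}

\subsection{The complete intersections ${\sf CI}_1$}

The count of Viewpoint I and the operators of Viewpoint II now combine to give the main theorem.

\begin{theorem}\label{thm:main}
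Let $\Phi$ be an irreducible crystallographic root system and let $p$ be coprime to $h$.
\begin{enumerate}[\rm(i)]
\item We have $\ini(Y_p)=(\Theta)$. In particular, $Y_p$ is a complete intersection of degrees $p,\dots,p$.
\item The set $\widehat Y_p$ is a complete intersection of degrees $p+e_1,\dots,p+e_n$. Its equations can be chosen to be $W$-invariant, with top components $\ip{\nabla P_i}{\Theta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:dunkl} and Theorem~\ref{thm:dunkl}, $\ini(Y_p)\subseteq(\Theta)$. Both ideals have codimension $p^n$, the first by Proposition~\ref{prop:count}.

(ii) Put $f_i=\ip{\nabla P_i}\Theta$. An element of $(\Theta)$ has the form $\ip\xi\Theta$ for a vector field $\xi$. If the element is invariant, then by averaging we may take $\xi$ to be equivariant. So the $f_i$ generate the ideal $(\Theta)\cap S^W$ of $S^W$. This ideal has finite codimension. Hence the $f_i$ vanish simultaneously only at the origin, and the quotient has Hilbert series
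\begin{equation}\label{eq:qcat}
\prod_{i=1}^n\frac{[p+e_i]_q}{[e_i+1]_q}.
\end{equation}

Let $K\subseteq S^W$ be the span of the top components of the invariants vanishing on $\widehat Y_p$. By (i), $K\subseteq(\Theta)\cap S^W$. Invariants separate orbits, so the codimension of $K$ is $|\widehat Y_p|/|W|$. By Proposition~\ref{prop:count}, this is the value of \eqref{eq:qcat} at $q=1$. Thus $K=(\Theta)\cap S^W$, and each $f_i$ is the top component of an invariant vanishing on $\widehat Y_p$.

Finally, the $f_i$ generate an ideal of $S$ which is contained in $\ini(\widehat Y_p)$ and has codimension $\prod_i(p+e_i)=|\widehat Y_p|$. So the two ideals coincide.
\end{proof}

List the dominant $p$-stable centres in any order as $y_1,\dots,y_N$. The \emph{interpolation degree} $\deg(y_k)$ is the least degree of a $W$-invariant polynomial which vanishes at $y_1,\dots,y_{k-1}$ but not at $y_k$. For $p=mh+1$ this is a statistic on the dominant regions of $\Shi^m(\Phi)$.

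\begin{corollary}\label{cor:stat}
For every ordering,
\[
\sum_{k=1}^Nq^{\deg(y_k)}=\prod_{i=1}^n\frac{[p+e_i]_q}{[e_i+1]_q}.
\]
\end{corollary}

\begin{proof}
The value vectors of the invariants of degree at most $d$ form a subspace of $\mathbb C^N$. The pivot positions of its echelon form are the indices $k$ with $\deg(y_k)\le d$. Its dimension is $\sum_{j\le d}\dim(S^W/K)_j$, and $S^W/K$ has Hilbert series \eqref{eq:qcat}.
\end{proof}

\begin{example}
Take the five points of the introduction in the order listed. The first four are detected by $1$, $P-3$, $Q$ and $(P-3)(P-12)-Q$, of degrees $0,2,3,4$. By \eqref{eq:A2}, degree $5$ gives no new function, and the last point has interpolation degree $6$. The generating function is $1+q^2+q^3+q^4+q^6=\frac{[5]_q[6]_q}{[2]_q[3]_q}$.
\end{example}

For a prime $p$, the equations of $Y_p$ contain both of Haiman's models. Their top components give the system of parameters, and their reduction modulo $p$ gives the finite torus.

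\begin{corollary}
Let $p$ be a prime not dividing $h$, and use the coordinates $z_i=h\ip v{\alpha_i}$, $\alpha_i\in\Pi$. The equations $F_i$ of $Y_p$ can be chosen with $p$-integral rational coefficients, so that $F_i\equiv z_i^p-z_i\bmod p$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:torus} and \eqref{eq:tors}, the coordinates of the points of $Y_p$ are integers and reduce bijectively onto $\mathbb F_p^n$. By Theorem~\ref{thm:main}, the $p$-integral polynomials of degree at most $p$ vanishing on $Y_p$ form a saturated module of rank $n$. Its reduction is an $n$-dimensional space of polynomials of degree at most $p$ vanishing on $\mathbb F_p^n$. This must be the span of the $z_i^p-z_i$.
\end{proof}

\subsection{The Jacobian and Shi tableaux}

Let $F_1,\dots,F_n$ be equations of degree $p$ for $Y_p$, and let $\Jac$ be their Jacobian determinant. For a centre $y$, let $\operatorname{Inv}(y)$ be the set of negative affine roots $b$ with $b(y)>0$. These correspond to the hyperplanes separating $y$ from $\cA_0$.

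\begin{theorem}\label{thm:jac}
For every $y\in Y_p$,
\[
\frac{\Jac(y)}{\Jac(y_0)}=\prod_{b\in\operatorname{Inv}(y)}\frac{b(y)+\nu}{b(y)-\nu}.
\]
For $p=mh+1$, the sign of this ratio is $(-1)^k$, where $k$ is the number of hyperplanes of $\Shi^m(\Phi)$ separating $y$ from $\cA_0$.
\end{theorem}

\begin{proof}
Let $L(f)=\sum_{y\in Y_p}f(y)/\Jac(y)$. By the Euler--Jacobi formula \cite[Chapter 5]{GH}, $L$ vanishes on polynomials of degree less than $n(p-1)$. The ring $S/(\Theta)$ has top degree $n(p-1)$. Its component of that degree is spanned by the Jacobian of $\Theta$, which is $W$-invariant.

Let $a$ be a simple affine root with linear part $\alpha$. By Lemma~\ref{lem:T}, $T_a$ acts on the functions on $Y_p$. It preserves the filtration by degree and acts on the top graded piece as $s_\alpha$, that is, trivially. So $T_a-1$ takes values in the kernel of $L$, and $L\circ T_a=L$. Suppose that $y$ and $s_ay$ both lie in $Y_p$. Applying this identity to the indicator function of $y$ and using \eqref{eq:Teval}, we get
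\begin{equation}\label{eq:rec}
\bigl(a(y)-\nu\bigr)\Jac(s_ay)=\bigl(a(y)+\nu\bigr)\Jac(y).
\end{equation}

Now let $y'\in Y_p$ be different from $y_0$. Choose a simple $a$ with $a(y')<0$ and put $y=s_ay'$. Then $y\in Y_p$ by Lemma~\ref{lem:T}(i), and $\operatorname{Inv}(y')=s_a\operatorname{Inv}(y)\cup\{-a\}$. So the values $b(y')$ are the values $b(y)$ together with $a(y)$. The last one differs from $\nu$ because $y'$ is stable. The formula follows from \eqref{eq:rec} by induction on $|\operatorname{Inv}(y')|$.

The negative factors are those with $b(y)<\nu$. For $\nu=m+1/h$, a root direction with $j$ separating hyperplanes contributes $\min(j,m)$ of them. This is also the number of those hyperplanes which belong to $\Shi^m(\Phi)$.
\end{proof}

For dominant $y$ and general $p$, the number of negative factors is the sum of the entries of Sulzgruber's rational Shi tableau \cite{Sul}. The next statement concerns an arbitrary finite set of hyperplanes.

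\begin{corollary}\label{cor:CB}
Let $\mathcal B$ be a finite set of hyperplanes $H_{\alpha,k}$, and let $Y$ be the set of centres of the alcoves all of whose floors lie in $\mathcal B$. A polynomial of degree less than $|\mathcal B|$ which vanishes at all but one point of $Y$ vanishes on $Y$. This fails in degree $|\mathcal B|$.
\end{corollary}

\begin{proof}
We identify hyperplanes with positive affine roots. Choose $m\geq1$ with $\mathcal B\subseteq\Shi^m(\Phi)$, and put $p=mh+1$. Let $g$ be the product of the functions $b+1/h$ over $b\in\Shi^m(\Phi)\setminus\mathcal B$. By \eqref{eq:floor}, $Y$ is the set of points of $Y_p$ at which $g\ne0$. If $\deg f<|\mathcal B|$, then $\deg(fg)<mnh=n(p-1)$, so $L(fg)=0$. This proves the first claim. For the second, $\prod_{b\in\mathcal B}(b+1/h)$ vanishes at all points of $Y$ except $y_0$.
\end{proof}

\section{Ideals, floors and ${\sf CI}_2$}\label{sec:ideal}

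Each of the sets $Y_p^{\pm I}$ and $Y_p(J)$ is obtained from a complete intersection by deleting the points on certain hyperplanes. The next lemma says when the result is again a complete intersection.

\begin{lemma}\label{lem:link}
Let $Z$ be a complete intersection with $\ini(Z)=(f_1,\dots,f_n)$. Suppose that $f_i=\sum_jM_{ij}g_j$, where $g_1,\dots,g_n$ are forms of positive degrees $d_1,\dots,d_n$. Let $E$ be a polynomial whose top component is a nonzero constant multiple of $\det M$, and let $Z'=\{y\in Z:E(y)\ne0\}$. If $|Z'|=d_1\cdots d_n$, then $\ini(Z')=(g_1,\dots,g_n)$.
\end{lemma}

\begin{proof}
The ideal $(g)$ contains $(f)$, so both are generated by regular sequences. By the linkage theorem of Northcott and Wiebe \cite[Section 2.3]{BH}, we then have $(f):\det M=(g)$. If $\varphi$ vanishes on $Z'$, then $E\varphi$ vanishes on $Z$. So the top component of $\varphi$ lies in $(f):\det M$. Thus $\ini(Z')\subseteq(g)$, and the two ideals have the same codimension.
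\end{proof}

\begin{theorem}\label{thm:ideal}
Let $I$ be an ideal and let $J\subseteq\Pi$.
\begin{enumerate}[\rm(i)]
\item The set $Y_p^{+I}$ is a complete intersection of degrees $p+m_i(I)$.
\item The set $Y_p^{-I}$ is a complete intersection of degrees $p-m_i(I)$, provided these are positive.
\item The set $Y_p(J)$ is a complete intersection of degrees $p-b_i(J)$ in the affine space $X_J=\{v:\ip v\alpha=\nu\text{ for all }\alpha\in J\}$, provided these are positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be a homogeneous basis of $D(\cH_I)$. In each case we apply Lemma~\ref{lem:link}, and the required cardinality is given by Proposition~\ref{prop:count}.

(i) Write $\nabla P_i=\sum_jM_{ij}\xi_j$. Comparing the determinants of the two bases, we see that $\det M$ is a nonzero constant multiple of $\prod_{\alpha\in\Phi^+\setminus I}\alpha$. By Theorem~\ref{thm:main}(ii), we may take
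\[
Z=\widehat Y_p,\qquad f_i=\ip{\nabla P_i}\Theta,\qquad g_j=\ip{\xi_j}\Theta,\qquad E=\prod_{\alpha\in\Phi^+\setminus I}(\alpha+\nu).
\]
Then $Z'=Y_p^{+I}$ and $\deg g_j=p+m_j(I)$.

(ii) Being equivariant, $\Theta$ maps every flat of the reflection arrangement to itself. Hence $\Theta\in D(\cH_I)$, and $\Theta=\sum_jg_j\xi_j$ with $\deg g_j=p-m_j(I)$. Let the $f_i$ be the coordinates of $\Theta$, and let $M$ be the coordinate matrix of the $\xi_j$. Its determinant is a nonzero constant multiple of $\prod_{\alpha\in I}\alpha$. We take $Z=Y_p$ and $E=\prod_{\alpha\in I}(\alpha-\nu)$, so that $Z'=Y_p^{-I}$.

(iii) Let $Z=Y_p\cap X_J$. A simple root of $\Phi$ lying in $\Phi_x$ belongs to the positive simple system of $\Phi_x$. So a point $y\in Y_p$ lies in $Z$ if and only if $J\subseteq\Phi_{x(y)}$, and $|Z|=p^{\,n-|J|}$ by \eqref{eq:tors}. The map $\Theta$ restricts to a map $\Theta_J$ from $J^\perp_{\mathbb C}$ to itself, which vanishes only at the origin. Restricting the equations of $Y_p$ to $X_J$ shows that $(\Theta_J)\subseteq\ini(Z)$. The codimensions agree, so $\ini(Z)=(\Theta_J)$.

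For a hyperplane $H$ of $\cH^J$, the roots orthogonal to $H$ form a subsystem whose positive simple system has the form $J\cup\{\beta_H\}$. Suppose that $y\in Z$ and $\beta\in B(y)\setminus J$. Since $\Phi_{x(y)}$ contains all roots in its span, $J\cup\{\beta\}$ is a positive simple system for the roots in the span of $J\cup\{\beta\}$. Hence $\beta=\beta_H$ for some $H$. It follows that $Y_p(J)$ is the set of points of $Z$ at which $E=\prod_H(\beta_H-\nu)$ is nonzero. As $\Theta_J\in D(\cH^J)$, we conclude as in (ii), by expanding $\Theta_J$ in a basis of $D(\cH^J)$.
\end{proof}

Since $m_i(I)<h$, Corollary~\ref{cor:min} now gives the statement for arrangements.

\begin{corollary}
For every $m\geq1$ and every ideal $I$, the centres of the minimal alcoves of $\Shi^m_{\pm I}$ form a complete intersection of degrees $mh+1\pm m_i(I)$.
\end{corollary}

\appendix

\section{The equations in types $A$ and $C$}\label{app:AC}

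In type $A_{n-1}$ we have $h=n$ and $V=\{v\in\mathbb R^n:\sum v_i=0\}$, and we set $f(u)=\prod_i(u-v_i)$. In type $C_n$ we have $h=2n$ and $V=\mathbb R^n$, and we set $f(u)=\prod_i(u^2-v_i^2)$. In both cases $f$ has degree $h$, and the differences of its zeros are the values of the roots at $v$. Consider the equation
\begin{equation}\label{eq:R}
f\bigl(u+\tfrac\nu2\bigr)\,R\bigl(u-\tfrac12\bigr)=f\bigl(u-\tfrac\nu2\bigr)\,R\bigl(u+\tfrac12\bigr),\qquad R(u)=u^p+\sum_{k\ge1}r_k\,u^{p-k}.
\end{equation}
Comparing the coefficients of $u^{h+p-k-1}$ expresses $kr_k$ in terms of $r_1,\dots,r_{k-1}$. So \eqref{eq:R} has a unique solution in formal series, and $r_k$ is an invariant polynomial in $v$ of degree at most $k$. The terms of highest total degree in $(u,v)$ satisfy $\nu f'R=fR'$. Hence the component $\bar r_k$ of degree $k$ is the coefficient of $u^{p-k}$ in $f^\nu$. In type $C_n$ the polynomial $f$ is even, and uniqueness gives $r_k=0$ for odd $k$.

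\begin{proposition}
In types $A_{n-1}$ and $C_n$, the polynomials $r_{p+e_i}$ generate the ideal of $\widehat Y_p$.
\end{proposition}

\begin{proof}
Let $y\in\widehat Y_p$, and let $\zeta_1,\dots,\zeta_h$ be the zeros of $f$ at $v=y$. Their differences lie in $\frac1h\ZZ\setminus\ZZ$. So there are a permutation $\sigma$ and integers $k_i$ with $\zeta_{\sigma(i)}+\nu=\zeta_i+k_i$. We have $k_i\geq0$ by the definition of $\widehat Y_p$, and $\sum k_i=p$. By telescoping, the polynomial
\[
R(u)=\prod_{i=1}^h\ \prod_{s=0}^{k_i-1}\Bigl(u-\zeta_i-s+\frac{\nu-1}2\Bigr)
\]
solves \eqref{eq:R}. Thus $r_k(y)=0$ for all $k>p$.

Suppose that all the forms $\bar r_{p+e_i}$ vanish at $v\in V_{\mathbb C}$. Then $f^\nu=R_0+O(u^{-h})$ for a polynomial $R_0$. The polynomial $\nu f'R_0-fR_0'$ is $O(u^{-1})$, hence zero, and so $R_0^h=f^p$. As $p$ is coprime to $h$, all zeros of $f$ coincide, and $v=0$. Therefore these forms generate an ideal of codimension $\prod_i(p+e_i)=|\widehat Y_p|$. It is contained in $\ini(\widehat Y_p)$, so the two are equal.
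\end{proof}

This gives a reading of \eqref{eq:AC}. The dominant regions of $\Shi^m(A_{n-1})$ are cut out by equations of degrees $mn+2,\dots,mn+n$ in invariants of degrees $2,\dots,n$. Measuring degree in the variables $v_i^2$, those of $\Shi^m(C_n)$ are cut out by equations of degrees $mn+1,\dots,mn+n$ in invariants of degrees $1,\dots,n$. So type $C$ has one more unknown, of degree $1$, and one more equation, of degree $mn+1$.

\section{An example in type $C$}

Let $\Phi=C_2$ and $m=1$. In the coordinates $(a,b)=8(v_1,v_2)$, the six dominant minimal alcoves have centres
\[
(3,1),\quad(5,1),\quad(7,3),\quad(7,5),\quad(11,1),\quad(15,5).
\]
The ring of invariants is generated by
\[
P=\tfrac1{16}(a^2+b^2-10),\qquad Q=\tfrac1{16}(a^2b^2-9)-4P^2+3P .
\]
At the six centres, $(P,Q)$ takes the values
\[
(0,0),\quad(1,0),\quad(3,0),\quad(4,24),\quad(7,-168),\quad(15,-504).
\]
These are exactly the solutions of
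\[
(P-5)\,Q+2P(P-1)(P-3)=0,\qquad Q\,(Q-2P^2+86P-336)=0 .
\]
Indeed, $Q=0$ gives the first three. Substituting $Q=2P^2-86P+336$ turns the first equation into $4(P-4)(P-7)(P-15)=0$, which gives the other three. The equations have degrees $6$ and $8$, the invariants have degrees $2$ and $4$, and ${\sf N}^1(C_2)=\frac{6\cdot8}{2\cdot4}$.

\end{document}
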